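\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\am}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mean}{\operatorname{mean}}

\begin{document}

\title{\bf Moving gap solitons on doubly exponentially long intervals}
\author{Claude}
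\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study traveling gap solitons of the Gross--Pitaevskii equation with a periodic potential of size $\epsilon$. Pelinovsky and Schneider constructed solutions with a single bump and polynomially small tails on polynomially long intervals. For analytic potentials, almost every admissible speed and most frequencies in the gap, we construct solutions with a single bump and tails smaller than $\exp(-\gamma_1/\epsilon)$ on intervals of length $\exp(\exp(\gamma_2/\epsilon))$. The tails belong to an infinite-dimensional center manifold on which the energy has no sign. We place them on an almost invariant torus of full dimension, using the amplitudes of the tail modes to avoid small divisors and their phases to match the tail with the bump.
\end{abstract}

\section{Introduction}

A gap soliton that moves through a periodic medium is in resonance with infinitely many linear waves. It is therefore expected to carry oscillatory tails. This paper is concerned with the distance over which these tails can be kept small. The model is the Gross--Pitaevskii equation
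\begin{equation}\label{GP}
\ii E_t=-E_{xx}+\epsilon W(x)E+\sigma|E|^2E,\qquad \sigma=\pm1,\quad 0<\epsilon\ll1 .
\end{equation}

\begin{assumption}\label{ass}
The potential $W(x)=\sum_{m\in\Z}w_{2m}e^{\ii mx}$ is real-valued, real-analytic and even, and $w_0=0$.
\end{assumption}

Fix $n\in\mathbb N$ with $w_{2n}\ne0$ and a speed $0<c<n$. Put $\Z'=n+2\Z$ and $\omega=n^2/4+\epsilon\Omega$. A traveling solution has the form $E=e^{-\ii\omega t}\psi(x,y)$ with $y=x-ct$, where
\begin{equation}\label{PDE}
\big(\omega-\ii c\partial_y+(\partial_x+\partial_y)^2\big)\psi=\epsilon W\psi+\sigma|\psi|^2\psi,
\qquad \psi(x+2\pi,y)=(-1)^n\psi(x,y).
\end{equation}
The ansatz $\psi\approx\epsilon^{1/2}\big(a(Y)e^{\ii nx/2}+b(Y)e^{-\ii nx/2}\big)$ with $Y=\epsilon y$ gives the coupled-mode system
\begin{equation}\label{cme}
\begin{cases}
\phantom{-}\ii(n-c)a'+\Omega a=w_{2n}b+\sigma(|a|^2+2|b|^2)a,\\
-\ii(n+c)b'+\Omega b=w_{2n}a+\sigma(2|a|^2+|b|^2)b .
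\end{cases}
\end{equation}
For $|\Omega|<\Omega_0=|w_{2n}|\sqrt{n^2-c^2}/n$ the origin is a hyperbolic equilibrium of \eqref{cme}. It has an explicit homoclinic orbit $\mathbf a=(a,b)$ with $\mathbf a(-Y)=\bar{\mathbf a}(Y)$, which depends continuously on $\Omega$ \cite{SS,PS}. The persistence of this orbit was proved in \cite[Theorem 2]{PS} in the following sense.

\begin{theorem}[Pelinovsky--Schneider]\label{old}
Let $W$ be smooth, even and of zero mean, let $\frac{n^2+c^2}{2c}\notin\Z'$ and $|\Omega|<\Omega_0$. For every fixed $N$ and small $\epsilon$, equation \eqref{PDE} has an infinite-dimensional continuous family of solutions on $|y|\le L\epsilon^{-N-1}$ that differ by $O(\epsilon^{N+1/2})$ from an exponentially localized profile. Here $L>0$ does not depend on $\epsilon$.
\end{theorem}

Since the Hamiltonian is indefinite on the center manifold, growth of the tails at larger distances could not be excluded in \cite{PS}. We exclude it, for suitably chosen tails, up to a doubly exponential distance. Recall that $c$ is \emph{Diophantine} if $\dist(qc,\Z)\ge\gamma q^{-\tau}$ for some $\gamma,\tau>0$ and all $q\in\mathbb N$. Almost every $c$ has this property.

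\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $w_{2n}\neq0$. Let $c\in(0,n)$ be Diophantine with $\frac{n^2+c^2}{2c}\notin\Z'$, and let $0<\Omega_1<\Omega_0$. There are constants $C,\beta,\gamma_1,\gamma_2>0$ and, for every sufficiently small $\epsilon$, a set $\cO_\epsilon\subset[-\Omega_1,\Omega_1]$ of measure at least $2\Omega_1-\epsilon$, with the following property. For each $\Omega\in\cO_\epsilon$ there is a profile $\psi_\epsilon$ with
\begin{equation}\label{profile}
\Big|\psi_\epsilon(x,y)-\epsilon^{1/2}\big(a(\epsilon y)e^{\frac{\ii nx}2}+b(\epsilon y)e^{-\frac{\ii nx}2}\big)\Big|\le C\epsilon^{3/2}e^{-\beta\epsilon|y|},\qquad (x,y)\in\R^2,
\end{equation}
and an infinite-dimensional continuous family of smooth solutions of \eqref{PDE} that satisfy $\psi(x,y)=\bar\psi(-x,-y)$ and
\begin{equation}\label{bound}
|\psi(x,y)-\psi_\epsilon(x,y)|\le e^{-\gamma_1/\epsilon}\qquad\text{for all }x\in\R,\quad |y|\le\exp\big(e^{\gamma_2/\epsilon}\big).
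\end{equation}
\end{theorem}

\begin{remark}
(a) Tails of size $\delta$ interact nonlinearly over distances of order $\delta^{-2}$. This limits the Gronwall argument of \cite{PS}, however small the tails are made. The interval in \eqref{bound} has length $\exp(\delta^{-\gamma_2/\gamma_1})$, where $\delta=e^{-\gamma_1/\epsilon}$.

(b) The hypotheses are stronger than those of Theorem \ref{old}: the potential is analytic, and a null set of speeds and a small set of frequencies are excluded.

(c) The problem raised in \cite[Section 6]{PS}, to find a single bump with bounded tails on the whole line, is not solved here. Section \ref{disc} explains where the proof stops.
\end{remark}

Two lines of earlier work are relevant. The first concerns modulating pulses. Groves and Schneider constructed them on the whole line for wave equations whose energy is definite on the center manifold \cite{GS01}, and on exponentially long intervals for quasilinear wave equations with constant coefficients \cite{GS08}. For pulses moving through periodic media, the results that we know of give intervals of polynomial length. See \cite{PS} and \cite[Section 5.6]{Pel} for \eqref{GP}, \cite{DPS} for a wave equation, and \cite{LPS} for metric graphs.

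The second concerns small solutions of the nonlinear Schr\"odinger equation on a circle without external parameters. Kuksin and P\"oschel \cite{KP} used amplitudes to modulate frequencies. Rational normal forms give stability of typical solutions of size $\delta$ for times $\delta^{-r}$ \cite{BFG} and $\exp(|\log\delta|^{1+\theta})$, $\theta<1$ \cite{LX}. Bernier and Procesi \cite{BP} constructed tori of full dimension whose amplitudes decay superexponentially. Amplitudes of that kind are too small for our matching argument, in which every tail mode must dominate the forcing exerted on it by the bump.

We use several known techniques: Neishtadt's exponential averaging \cite{Nei}, Arnold's iteration on shrinking domains of actions \cite{Arn}, the concave weights of Bourgain \cite{Bou} and of Biasco, Massetti and Procesi \cite{BMP}, the treatment of asymptotically integer frequency differences for wave equations \cite{Po}, and the matching of a reversible pulse to its tail by phase shifts \cite{Lom}. The main ingredients specific to this problem are the nonresonance estimate of Lemma \ref{nonres}, which fails at $\epsilon=0$, the twist estimate of Lemma \ref{twist}, and the weights \eqref{chi}, which ensure that every divisor is covered by one of these two estimates.

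Section \ref{s2} sets up the spatial dynamics and studies the linear wave numbers. Section \ref{s3} constructs almost invariant manifolds and the core of the soliton. Section \ref{s4} contains the normal form near the torus. Section \ref{s5} joins the tail to the core and proves Theorem \ref{main}. Section \ref{disc} discusses what remains open.

Throughout, the hypotheses of Theorem \ref{main} are in force and $\epsilon$ is small. Constants denoted by $C$ are independent of $\epsilon$ and of $\Omega\in[-\Omega_1,\Omega_1]$. For an integer vector $\ell$ we write $|\ell|=\sum|\ell_j|$, and $\be_j$ is the $j$-th unit vector.

\section{Spatial dynamics and linear wave numbers}\label{s2}

Write $\psi=\epsilon^{1/2}u$ and $u=\sum_{m\in\Z'}u_m(y)e^{\ii mx/2}$. For $j=(m,\pm)\in\J=\Z'\times\{\pm\}$ put $m_j=m$, $\br j=1+|m|$ and
\[
s_m=\omega+\frac{c^2}4-\frac{cm}2,\qquad p_j=\pm\sqrt{s_m},\qquad k_j^0=\frac{c-m}2+p_j .
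\]
Since $\frac{n^2+c^2}{2c}\notin\Z'$, the number $|p_j|$ is comparable with $\br j^{1/2}$. The substitution $u_m=\sum_\pm v_{m,\pm}$, $u_m'=\ii\sum_\pm k^0_{m,\pm}v_{m,\pm}$ turns \eqref{PDE} into
\begin{equation}\label{sys0}
v'=\ii(K^0+\epsilon\mathcal W)v+\epsilon F^0(v),\qquad
\mathcal W_{jl}=-\frac{w_{m_j-m_l}}{2p_j},\qquad F^0_j=-\frac{\ii\sigma}{2p_j}(|u|^2u)_{m_j},
\end{equation}
where $K^0=\operatorname{diag}(k_j^0)$. Let $j^*$ be the index with $m_{j^*}=m_j$ and $p_{j^*}=\bar p_j$. The system is reversible with respect to $(\cR v)_j=\bar v_{j^*}$. This corresponds to the symmetry $\psi(x,y)\mapsto\bar\psi(-x,-y)$.

The modes split into the \emph{slow} pair $\J_0=\{(n,+),(-n,-)\}$, the set $\J_c$ of all other modes with $s_m>0$, and the set $\J_h$ of modes with $s_m<0$. The integers $m_j$, $j\in\J_c$, are bounded above. At $\omega=n^2/4$ we have $k_j^0=0$ on $\J_0$, $k^0_{n,-}=c-n$ and $k^0_{-n,+}=c+n$. Moreover, for $m\ne m'$,
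\begin{equation}\label{res}
\prod_{\pm,\pm}(k^0_{m,\pm}-k^0_{m',\pm})=\frac{(m-m')^2}{16}\Big((m-m')^2+4c(m+m')-4n^2\Big).
\end{equation}
As $c$ is irrational, the numbers $k_j^0$ are distinct, except for the slow pair.

For matrices we use the norm $|S|_\kappa=\sum_de^{\kappa|d|}\sup_{m_j-m_l=d}|p_jS_{jl}|$. It satisfies $|SS'|_\kappa\le C|S|_\kappa|S'|_\kappa$, and $|\mathcal W|_{4\kappa}<\infty$ for some $\kappa>0$, which we fix.

\begin{lemma}\label{diag}
There is a set $\cO'_\epsilon\subset[-\Omega_1,\Omega_1]$, with complement of measure at most $\epsilon^2$, such that for $\Omega\in\cO'_\epsilon$ the following holds. There is a matrix $T$ commuting with $\cR$, with $|T^{\pm1}-1|_\kappa\le C\epsilon$, such that $D=T^{-1}(K^0+\epsilon\mathcal W)T$ is diagonal apart from the block on $\J_0$. This block differs by $O(\epsilon^2)$ from that of $K^0+\epsilon\mathcal W$. The other entries are $k_j=k_j^0+O(\epsilon^2/|p_j|)$. For $j\in\J_c$ they are real and have the following properties.
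\begin{itemize}
\item[(i)] As a function of $\omega$, $k_j$ is holomorphic and $O(\br j)$ on a disc of radius $\br j^{-C}/C$ about each point given by $\cO'_\epsilon$.
\item[(ii)] For fixed $j$ we have $k_j=k_j^0+\epsilon^2g(p_j)+O(\epsilon^3)$, together with each $\omega$-derivative, where
\[
g(p)=-\frac1{2p}\sum_{q\ne0}\frac{w_{2q}^2}{(2p+c)^2-q^2}.
\]
\item[(iii)] There are numbers $\alpha_i=O(\epsilon^2)$, independent of $j$ and $\omega$, with $\alpha_4=\frac c8\epsilon^2\mean(W^2)>0$, such that for all $d$ and $R$
\[
\Big|\partial_\omega^d\Big(k_j-k_j^0-\sum_{i=3}^R\alpha_ip_j^{-i}\Big)\Big|\le C_{d,R}\,\epsilon^2|p_j|^{-R}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Blocks.} Call $j\neq l$ close if $|k_j^0-k_l^0|<\delta_0$ at $\omega=n^2/4$. For each choice of the sign, $k^0_{m+2,\pm}-k^0_{m,\pm}\to-1$ as $|m|\to\infty$, and $|\operatorname{Im}k_j^0|\to\infty$ on $\J_h$. Hence, for small $\delta_0$, the close pairs are disjoint, and each close pair other than $\J_0$ consists of two modes in $\J_c$ with large indices and opposite signs. For such a pair $\br j$ and $\br l$ are comparable and $|m_j-m_l|\ge|p_j|$. By \eqref{res} and the Diophantine condition, also $|k_j^0-k_l^0|\ge\br j^{-\tau_0}$ at $\omega=n^2/4$ for some $\tau_0$.

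Partition $\J$ into close pairs and singletons, and let $\Pi$ take the block-diagonal part of a matrix. The identity $(K^0+\epsilon\mathcal W)(1+S)=(1+S)(K^0+B)$, with $\Pi S=0$ and $\Pi B=B$, is equivalent to
\[
B=\epsilon\Pi(\mathcal W+\mathcal WS),\qquad [K^0,S]=SB-\epsilon(1-\Pi)(\mathcal W+\mathcal WS).
\]
The contraction principle gives a solution with $|S|_{4\kappa}+|B|_{4\kappa}\le C|\epsilon|$. It is holomorphic in $(\epsilon,\omega)$ on a fixed polydisc about $(0,n^2/4)$ and commutes with $\cR$ for real parameters. As $w_0=0$, the entries $\tilde k_j=k_j^0+B_{jj}$ satisfy $\tilde k_j-k_j^0=O(\epsilon^2/|p_j|)$.

\emph{Close pairs.} Define $\cO'_\epsilon$ by the conditions $|\tilde k_j-\tilde k_l|\ge\br j^{-\tau_1}$ for all close pairs in $\J_c$, where $\tau_1\ge\tau_0+1$. They hold automatically if $\br j\le\epsilon^{-1/(2\tau_0)}$. Since $p_j$ and $p_l$ have opposite signs, $|\partial_\omega(\tilde k_j-\tilde k_l)|\ge1/(C|p_j|)$. So the excluded set has measure at most $C\epsilon^{-1}\sum\br j^{1/2-\tau_1}$, summed over $\br j>\epsilon^{-1/(2\tau_0)}$. This is below $\epsilon^2$ for large $\tau_1$.

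On $\cO'_\epsilon$ the ratio of the off-diagonal entries of a block to $\tilde k_j-\tilde k_l$ is $O(\epsilon|p_j|^{-1}e^{-2\kappa|m_j-m_l|})$. Diagonalizing these real blocks gives $T$, with $k_j=\tilde k_j+O(\epsilon^2e^{-\kappa|p_j|})$. The last estimate persists on a complex disc of radius $\br j^{-\tau_1}/C$. This proves (i) and shows that it suffices to prove (iii) for $\tilde k_j$. Statement (ii) is second-order perturbation theory for a simple eigenvalue.

\emph{Asymptotics.} We solve $-U''-2\ii\hat pU'+\epsilon WU=\mathfrak b\,U$ by formal series $U=1+\sum_{i\ge1}U_i(x)\hat p^{-i}$ and $\mathfrak b=\sum_{i\ge1}\mathfrak b_i\hat p^{-i}$, with periodic $U_i$ of zero mean. The recursion gives
\[
2\ii U_1'=\epsilon W,\qquad 2\ii U_2'=-U_1''+\epsilon WU_1,\qquad \mathfrak b_i=\epsilon\mean(WU_i),\qquad U_i(-x)=(-1)^iU_i(x).
\]
Thus the $\mathfrak b_i$ are polynomials in $\epsilon$ divisible by $\epsilon^2$, they vanish for odd $i$, and $\mathfrak b_2=\epsilon^2\mean(W^2)/4$. The function $e^{\ii(ky+mx/2)}U(x)$ with $k=\hat p-m/2$ formally solves the linear part of \eqref{PDE} if $(\hat p-c/2)^2+\mathfrak b(\hat p)=s_m$. This equation has the formal solution $\hat p=c/2+p_j+\sum_{i\ge3}\alpha_ip_j^{-i}$, with $\alpha_3=-\mathfrak b_2/2$ and $\alpha_4=c\mathfrak b_2/2$.

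Truncate these series at a high order. For large $j$ we obtain a number $k$ and a vector $\xi$, bounded in $\ell^\infty$ uniformly in $j$, with $\xi_j=1+o(1)$ and $(K^0+\epsilon\mathcal W-k)\xi=O(|p_j|^{-R})$ in $\ell^\infty$. Apply $(1+S)^{-1}$ and take row $j$. The off-diagonal entry of $B$ in this row is $O(e^{-\kappa|p_j|})$, so $\tilde k_j-k=O(|p_j|^{-R})$, uniformly on the polydisc. This difference vanishes to second order at $\epsilon=0$. The Schwarz lemma and Cauchy's estimates give (iii).
\end{proof}

At $\epsilon=0$ the wave numbers are resonant for every $c$ and $\omega$, because $k^0_{m,+}+k^0_{m,-}=c-m$. The potential removes these resonances.

\begin{lemma}\label{nonres}
For every $Q$ there is $C_Q$ such that the following holds for small $\epsilon$ and all $N\ge1/\epsilon$. For $\Omega\in\cO'_\epsilon$ outside a set of measure at most $1/N$,
\[
\dist(\ell\cdot k,\Z)\ge N^{-C_Q}
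\]
for all $\ell\in\Z^{\J_c}$ with $0<|\ell|\le Q$ that are supported in $\br j\le N$.
\end{lemma}

\begin{proof}
Let $S(\ell)$ be the largest $\br j$ in the support of $\ell$. We claim that there is $H$ such that
\begin{equation}\label{deriv}
\max_{1\le d\le H}|\partial_\omega^d(\ell\cdot k)|\ge(\epsilon/S(\ell))^H\qquad\text{if }\ \epsilon\le1/H,\ \ \Omega\in\cO'_\epsilon,\ \ 0<|\ell|\le Q.
\end{equation}
Suppose not, and take a sequence of counterexamples with $H\to\infty$. We pass to subsequences freely. Divide the at most $Q$ values $s_m$ that occur in $\ell$ into groups, two values being in the same group if their ratio has a finite positive limit. In a bounded group the integers $m$ and $\ell_{m,\pm}$ may be assumed constant, and we give it the scale $S=1$. For any other group let $S\to\infty$ be one of its elements. We show that, for each fixed $d\ge1$, a group contributes
\begin{equation}\label{group}
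\Theta S^{-d}\big(\Psi^{(d)}(0)+o(1)\big),\qquad \Theta\ge\epsilon^2S^{-2-Q}/C,
\end{equation}
to $\partial_\omega^d(\ell\cdot k)$. Here $\Theta$ and $\Psi$ do not depend on $d$, and $\Psi$ is analytic near $0$ and is not a polynomial.

Put $A_m=\ell_{m,+}-\ell_{m,-}$ and $B_m=\ell_{m,+}+\ell_{m,-}$, with $\ell_j=0$ on $\J_0$. Consider a bounded group, with $s_m$ evaluated at $\omega=n^2/4$. If some $A_m\neq0$, take $\Theta=1$ and $\Psi(t)=\sum A_m\sqrt{s_m+t}$. Otherwise use Lemma \ref{diag}(ii) and take $\Theta=\epsilon^2$ and $\Psi(t)=\sum\ell_{m,+}G(s_m+t)$, where $G(s)=g(\sqrt s)+g(-\sqrt s)$. The function $G$ is meromorphic and its poles are nonnegative. It has a pole at $(n-c)^2/4$, because $w_{2n}\ne0$ and $c$ is irrational. The leftmost pole of the summand with the largest $s_m$ is therefore a pole of $\Psi$.

Consider an unbounded group, with distinct elements $s^0,\dots,s^E$ and $s^e/S\to t_e>0$. By Lemma \ref{diag}(iii), its contribution to $\ell\cdot k$ is a constant plus
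\[
\sum A_mf_1(s_m)+\alpha_4\sum B_mf_2(s_m),\qquad f_1(s)=s^{1/2}+\cdots,\quad f_2(s)=s^{-2}+\cdots,
\]
plus a remainder whose derivatives are $O(\epsilon^2S^{-R/2})$. The dots denote finitely many lower powers with bounded coefficients. Newton's interpolation formula rewrites these sums in terms of divided differences as
\[
\sum_e\tilde A_ef_1[s^0,\dots,s^e]+\alpha_4\sum_e\tilde B_ef_2[s^0,\dots,s^e].
\]
The numbers $\tilde A_e,\tilde B_e$ belong to $c^e\Z$, since $s^e-s^{e'}\in c\Z$, and they do not all vanish. Put
\[
\Theta=\max_e\big\{|\tilde A_e|S^{1/2-e},\ \alpha_4|\tilde B_e|S^{-2-e}\big\}.
\]
We have $\partial_\omega=\partial_s$, and a divided difference of order $e$ is an average of the $e$-th derivative divided by $e!$. Taking $R$ large in terms of $d$, we obtain \eqref{group}. The function $\Psi(t)$ is a nontrivial combination of divided differences of $s^{1/2}$ and $s^{-2}$ at the nodes $t+t_e$, some of which may coincide. It is thus a nontrivial combination of distinct functions among $(t+t_e)^{1/2-i}$ and $(t+t_e)^{-2-i}$, $i\ge0$, and is not a polynomial.

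We may assume that all ratios of the numbers $\Theta S^{-d}$ for different groups converge in $[0,\infty]$. The ratio of two scales tends to $0$ or $\infty$. Hence there is one group whose number $\Theta S^{-d}$ is of higher order than all the others, for every sufficiently large $d$. Choose such a $d$ with $\Psi^{(d)}(0)\ne0$ for this group. Then $|\partial_\omega^d(\ell\cdot k)|\ge\epsilon^2S(\ell)^{-2-Q-d}/C$ along the sequence. This is a contradiction, and \eqref{deriv} follows.

Now divide the range of $\omega$ into intervals of length $N^{-C}$ with $C$ large. By \eqref{deriv} and Lemma \ref{diag}(i), if an interval contains a point given by $\cO'_\epsilon$, then some derivative of $\ell\cdot k$ of order $1\le d\le H$ has modulus at least $N^{-2H}/2$ on the whole interval. If a real function satisfies $|f^{(d)}|\ge\alpha$ on an interval, then $\{|f|\le\delta\}$ has measure at most $C_d(\delta/\alpha)^{1/d}$ \cite{Pya}. We apply this to $\ell\cdot k$ minus an integer. The number of intervals, vectors $\ell$ and relevant integers is bounded by a power of $N$, so the lemma follows with $\delta=N^{-C_Q}$ and $C_Q$ large.
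\end{proof}

For $\Omega\in\cO'_\epsilon$, the substitution $v=Tz$ gives
\begin{equation}\label{sys}
z'=\ii Dz+\epsilon F(z),\qquad F(z)=T^{-1}F^0(Tz).
\end{equation}
Until the last step of the proof we keep in \eqref{sys} only the variables and equations with $\br j\le M$, where $M$ is arbitrarily large compared with all other parameters. The system is then finite-dimensional. No constant below depends on $M$.

\section{Almost invariant manifolds and the core}\label{s3}

A \emph{weight} is a concave nondecreasing function $\phi$ with $0\le\phi(t)\le\sqrt t$. We put
\[
\|z\|_\phi=\sup_j\br j^2e^{\phi(\br j)}|z_j|,\qquad r_j=r\br j^{-2}e^{-\phi(\br j)}\quad(r>0).
\]
Let $\mathcal K$ be $\J_0$ or $\J_c$.

\begin{definition}
\emph{Data} are tuples $(I,\rho,r,\phi,\varkappa)$ with $0<\rho\le1$, $0\le\varkappa\le4$ and $0\le I_j\le(1-\rho)r_j^2$ for $j\in\mathcal K$. Put $J_j=|z_j|^2-I_j$. For $\ell\in\Z^{\mathcal K}$ let $z^\ell$ be the product of the $z_j^{\ell_j}$ with $\ell_j>0$ and the $\bar z_j^{-\ell_j}$ with $\ell_j<0$. For a series $f=\sum f_{\alpha\ell}J^\alpha z^\ell$ and $m\in\Z$ put
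\[
|f|_m=\sum_{\alpha,\ell}|f_{\alpha\ell}|\prod_j(\rho r_j^2)^{\alpha_j}r_j^{|\ell_j|}\;\exp\Big(\varkappa\Big|m-\sum_j\ell_jm_j\Big|^{1/2}\Big).
\]
For a family $X=(X_j)$ of series that contain only monomials with $\sum_i\ell_i=1$, put
\[
\nn X=\sup_j|p_j|\,|X_j|_{m_j}/r_j.
\]
\end{definition}

The condition $\sum\ell_i=1$ expresses gauge equivariance. A vector field $G=(G_j)_{j\in\mathcal K}$ acts by $Gf=\sum(G_l\partial_{z_l}+\bar G_l\partial_{\bar z_l})f$, and $[G,X]_j=GX_j-XG_j$.

A monomial $J^\alpha z^\ell$ in $X_j$ is said to have \emph{type} $(j,\ell)$. For each type we write
\begin{equation}\label{type}
q=m_j-\sum_i\ell_im_i,\qquad \ell=\ell'\pm\be_l,\qquad |\ell'|=|\ell|-1,
\end{equation}
where $l$ is an index with the largest $\br l$ in the support of $\ell$.

\begin{lemma}\label{alg}
The following statements hold whenever the tuples involved are data.
\begin{itemize}
\item[(i)] $|ff'|_{m+m'}\le|f|_m|f'|_{m'}$ and $|\bar f|_{-m}=|f|_m$.
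\item[(ii)] $\nn X$ does not increase if $r$ or $\varkappa$ is decreased, or if $(I,\rho)$ is replaced by $(I',\rho')$ with $|I_j'-I_j|\le(\rho-\rho')r_j^2$.
\item[(iii)] For $\frac12\le t<1$, the norm $|Gf|_m$ at radius $tr$ is at most $C\rho^{-1}(1-t)^{-1}\nn G\,|f|_m$, with the last two norms taken at radius $r$. At points with $|z_j|\le r_j/2$ and $|J_j|\le\rho r_j^2/4$, we have $\|X(z)\|_\phi\le Cr\nn X$ and $\|dX(z)\|_\phi\le C\rho^{-1}\nn X$.
\item[(iv)] $F$ is a bounded cubic map for $\|\cdot\|_\phi$. On $\nn h\le1$, the map $h\mapsto F(z+h)$ is bounded by $Cr^2$ and has Lipschitz constant $Cr^2$ for $\nn\cdot$.
\item[(v)] Let $\chi$ be a sum of functions of the forms $\lambda\sqrt{t/t_0}$ and $\lambda\min(1,\sqrt{t/t_0})$, with $\chi(t)\le\delta\sqrt t$. If $(\phi,\varkappa)$ is replaced by $(\phi+\chi,\varkappa-2\delta)$, the contribution to $\nn X$ of a monomial of type $(j,\ell)$ is multiplied by at most
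\begin{equation}\label{gain}
\exp\Big(-\frac12\sum_i|\ell_i'|\chi(\br i)-\delta\sqrt{|q|}\Big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $z_j\bar z_j=I_j+J_j$ and $I_j+\rho r_j^2\le r_j^2$. Part (ii) follows from $|\ell|\ge1$ and the binomial formula. By (i), applying $G$ to $J^\alpha z^\ell$ multiplies the norm by at most $C\nn G(2|\alpha|/\rho+|\ell|)$. Passing to radius $tr$ multiplies it by $t^{2|\alpha|+|\ell|}$. This proves the first claim of (iii), and the pointwise bounds are obtained in the same way.

The coefficient of $z_{j_1}\bar z_{j_2}z_{j_3}$ in $F_j$ is at most $C|p_j|^{-1}e^{-\kappa|q|}$, where $q=m_j-m_{j_1}+m_{j_2}-m_{j_3}$. So (iv) follows from the subadditivity of $\phi$ and the convolution inequality for $\br j^{-2}$.

Each summand of $\chi$ has a subadditive square. Hence $\chi(t+t')\le\chi(t)+\frac12\chi(t')$ for $t'\le t$. Since $\br j\le|q|+\sum|\ell_i|\br i$, we get $\chi(\br j)\le\delta\sqrt{|q|}+\chi(\br l)+\frac12\sum|\ell_i'|\chi(\br i)$. This gives (v).
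\end{proof}

\begin{lemma}\label{man}
Let $I=0$, $\rho=1$ and $\varkappa=4$, and consider either of the cases
\[
\text{\rm(a)}\ \ \mathcal K=\J_0,\ \ \phi=\sqrt t,\ \ r\text{ fixed},\ \ \mu=\epsilon;\qquad\quad
\text{\rm(b)}\ \ \mathcal K=\J_c,\ \ \phi=0,\ \ \mu=r^2\text{ small}.
\]
There is a map $h=(h_j)_{j\notin\mathcal K}$ of the variables in $\mathcal K$, commuting with $\cR$, such that $\nn h\le C\mu$ and
\[
X=\ii Dz+\epsilon F_{\mathcal K}(z+h),\qquad \Delta=\ii Dh+\epsilon F_{\J\setminus\mathcal K}(z+h)-Xh
\]
satisfy $\nn\Delta\le e^{-1/(C\mu)}$.
\end{lemma}

\begin{proof}
In case (a) put $\mathcal Lh=-\ii Dh$. It has a bounded inverse. In case (b) put $\mathcal Lh=(\ii Dz)h-\ii Dh$, where the first term is the derivative along the linear field. Then $\mathcal L$ multiplies the coefficient of $J^\alpha z^\ell$ by $\ii(\ell\cdot k-D)$. Its inverse is $O(1/\epsilon)$, because $\ell\cdot k$ is real, $|\operatorname{Im}k_j|\ge1/C$ on $\J_h$, and the slow block of $\ii D/\epsilon$ is uniformly hyperbolic.

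Write $\Delta=\mathcal G(h)-\mathcal Lh$, and define $h^0=0$ and $h^{i+1}=\mathcal L^{-1}\mathcal G(h^i)$ on $K$ equally spaced radii that decrease from $2r$ to $r$. In case (a) the field $\ii Dz$ on $\J_0$ has norm $O(\epsilon)$. So in both cases Lemma \ref{alg}(iii),(iv) give $\nn{h^1}\le C\mu$ and
\[
\nn{h^{i+1}-h^i}\le C\mu K\nn{h^i-h^{i-1}}
\]
on successive radii, as long as $\nn{h^i}\le1$. Take $K=\lfloor1/(2C\mu)\rfloor$. Then all iterates are $O(\mu)$. The defect of the last one is the difference of two consecutive values of $\mathcal G$, and is $O(2^{-K})$. The iteration preserves the symmetries.
\end{proof}

Fix $\beta>0$ such that the eigenvalues of \eqref{cme} at the origin have real parts of modulus at least $5\beta$ for $|\Omega|\le\Omega_1$. The stable manifold of the origin is two-dimensional. Its tangent space at $\mathbf a(0)$ contains $\mathbf a'(0)$ and $\ii\mathbf a(0)$. These vectors are independent over $\R$, since otherwise $\mathbf a(Y)$ would be a phase rotation of $\mathbf a(0)$. Both are purely imaginary. Therefore
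\begin{equation}\label{trans}
\text{the stable manifold of \eqref{cme} meets }\R^2\subset\mathbb C^2\text{ transversally at }\mathbf a(0).
\end{equation}

Apply Lemma \ref{man}(a) with $r\ge4\sup\|\mathbf a\|_{\sqrt t}$. The field $X/\epsilon$ is reversible and is an analytic $O(\epsilon)$ perturbation of \eqref{cme}. By \eqref{trans}, it has a reversible homoclinic orbit $\mathbf a_\epsilon=\mathbf a+O(\epsilon e^{-4\beta|Y|})$. We call $z^0(y)=(\mathbf a_\epsilon+h(\mathbf a_\epsilon))(\epsilon y)$ the \emph{core}. It satisfies $z^0(-y)=\cR z^0(y)$ and $(z^0)'=\ii Dz^0+\epsilon F(z^0)-\Delta^0$, where
\begin{equation}\label{core}
\|z^0(y)-\mathbf a(\epsilon y)\|_{\sqrt t}\le C\epsilon e^{-4\beta\epsilon|y|},\qquad
\|\Delta^0(y)\|_{\sqrt t}\le\eta^3e^{-4\beta\epsilon|y|},\qquad \eta=e^{-\gamma_1/\epsilon},
\end{equation}
for a sufficiently small $\gamma_1>0$. This fixes $\gamma_1$.

From now on $h$, $X$ and $\Delta$ denote the objects of Lemma \ref{man}(b) with $r=\sqrt\eta$. By reversibility, $X$ has purely imaginary coefficients.

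\section{Normal form near a torus of full dimension}\label{s4}

A type $(j,\ell)$ is \emph{resonant} if $\ell=\be_j$. A \emph{normal form} is a field $\cN_j=\ii\Lambda_j(J)z_j$, $j\in\J_c$, where the series $\Lambda_j$ have real coefficients. It conserves every $|z_j|$.

\begin{lemma}\label{step}
Let $\cN$ be a normal form with $\nn{\cN-\ii Dz}\le1$, and let $P$ have imaginary coefficients and $\nn P\le\mathfrak e$. Let $\cS$ be a set of nonresonant types such that $|1/((\ell-\be_j)\cdot\Lambda)|_0\le1/\delta$ on $\cS$, with $\delta\le1$, and let $\Pi$ be the projection onto these types. Assume that the data remain data at radius $r/2$.

For each $K$, if $\mu=\mathfrak e\delta^{-2}\rho^{-2}$ is small enough, a composition of $K$ time-one flows of fields $G$ transforms $\cN+P$ into $\cN+P_1+P_2$, where $P_1,P_2$ have imaginary coefficients and, at radius $r/2$,
\[
\nn G\le C_K\mu\rho,\qquad \Pi P_1=0,\qquad \nn{P_1-(1-\Pi)P}\le C_K\mu\mathfrak e,\qquad \nn{P_2}\le C_K\mu^K\mathfrak e .
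\]
\end{lemma}

\begin{proof}
We have $\cN J=0$ and $\cN z^\ell=\ii(\ell\cdot\Lambda)z^\ell$. Let $R=\Pi P$, and obtain $G^1$ from $R$ by dividing the monomials of type $(j,\ell)$ by $\ii(\ell-\be_j)\cdot\Lambda$. Then
\[
[G^1,\cN]_j=-R_j+\ii z_j\,G^1\Lambda_j .
\]
The real-valued function $G^1\Lambda_j$ contains only the exponents $\pm(\ell-\be_i)$ with $(i,\ell)\in\cS$. So a second division gives a real-valued solution of $\cN f_j=G^1\Lambda_j$. The field $G^2_j=\ii z_jf_j$ annihilates $J$, and hence $[G^2,\cN]_j=-\ii z_j\cN f_j$. Thus $G=G^1+G^2$ solves $[G,\cN]=-R$. It has real coefficients, and $\nn G\le C\delta^{-2}\rho^{-1}\nn R$ after the radius is reduced by a fixed factor.

The time-one flow of $G$ transforms $\cN+P$ into
\[
\cN+P-R+\sum_{i\ge1}\frac1{i!}\operatorname{ad}_G^i\Big(P-\frac R{i+1}\Big).
\]
Apply Lemma \ref{alg}(iii) $i$ times, dividing a fixed loss of radius into $i$ equal parts. The $i$-th term is then at most $2\mathfrak e(C\nn G/\rho)^i$, so the sum is at most $C\mu\nn R$. Repeat this $K$ times with the same $\cN$, and let $P_2$ be the projection by $\Pi$ of the final perturbation.
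\end{proof}

We now fix the scales of the iteration. Put
\[
\lambda_\nu=16^\nu\gamma_1/\epsilon,\qquad \rho_\nu=e^{-20\lambda_\nu},\qquad t_\nu=\lambda_\nu^{5/2},
\]
so that $\eta=e^{-\lambda_0}$ and $\rho_{\nu+1}=\rho_\nu^{16}$. Let $\nu_*$ be the first index with $\lambda_{\nu}\ge e^{\gamma_2/\epsilon}$. A star refers to this index. Put
\[
N=\lambda_*^6,\qquad C_1=2\cdot10^4,\qquad Q=2C_1+2 .
\]
Finitely many powers $N^C$ occur below, with exponents independent of $\gamma_2$. We fix $\gamma_2>0$ so small that all of them are at most $\eta^{-1/10}$.

The weights are built from
\begin{equation}\label{chi}
\chi_{-1}(t)=\lambda_0\sqrt{t/\lambda_*^5},\qquad
\chi_\nu(t)=\lambda_\nu\min\big(1,\sqrt{t/t_\nu}\big)+\lambda_\nu\sqrt{t/\lambda_*^5}\quad(0\le\nu<\nu_*).
\end{equation}
The numbers $\delta_\nu=\sup_t\chi_\nu(t)/\sqrt t$ have sum at most $1$. Put $\phi_\nu=\sum_{\nu'<\nu}\chi_{\nu'}$ and $\varkappa_\nu=4-2\sum_{\nu'<\nu}\delta_{\nu'}$. Summing geometric series, we find
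\begin{equation}\label{phib}
\phi_\nu(t_*)\le\lambda_\nu,\qquad \phi_*(t_\nu)\le3\lambda_\nu,\qquad 2^{\nu_*}\le N .
\end{equation}
The amplitudes of the tail will be close to
\[
\am_j=\eta^2\br j^{-2}e^{-\phi_*(\br j)}.
\]
By \eqref{phib}, $\am_l^2\ge e^{-11\lambda_\nu}$ for $\br l\le t_\nu$. Consequently
\begin{equation}\label{room}
\rho_\nu^2\le\eta\rho_\nu\am_l^2\qquad\text{for }\br l\le t_\nu .
\end{equation}

In the notation \eqref{type}, call a nonresonant type \emph{moderate} if $\sum|\ell_i'|\br i+|q|\le N$. Call it \emph{short} if, in addition, $|\ell'|\le Q$. The indices $j,l$ of a moderate type can be arbitrarily large. The next lemma reduces the number of conditions that they generate.

\begin{lemma}\label{far}
Let $\Lambda_i$ be real numbers with $|\Lambda_i-k_i|\le1/|p_i|$, and let $0<\delta\le\frac12$. Let $(j,\ell)$ be moderate with $\br j\ge N^3\delta^{-2}$. If $\ell'=0$ or $\dist(\ell'\cdot\Lambda,\Z)\ge\delta$, then $|(\ell-\be_j)\cdot\Lambda|\ge\delta/2$.
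\end{lemma}

\begin{proof}
We have $|m_j\mp m_l|\le N$. As $m_l$ is bounded above, the sign in \eqref{type} is $+$. If $p_j$ and $p_l$ have opposite signs, then $|\Lambda_l-\Lambda_j|\ge N^{3/2}/C$, whereas $|\ell'\cdot\Lambda|\le CN$. Otherwise $\Lambda_l-\Lambda_j$ differs from the integer $(m_j-m_l)/2$ by at most $CN/|p_j|\le\delta/2$. This integer is nonzero when $\ell'=0$, because the type is nonresonant.
\end{proof}

Apply Lemma \ref{nonres} with $Q+2$ in place of $Q$, first to $N$ and then to $2N^3\delta^{-2}$, where $\delta=N^{-C_{Q+2}}$. Let $\cO_\epsilon$ be the remaining part of $\cO'_\epsilon$. It does not depend on $M$, and its complement has measure at most $\epsilon^2+2/N\le\epsilon$. From now on $\Omega\in\cO_\epsilon$. By Lemma \ref{far},
\begin{equation}\label{short}
|(\ell-\be_j)\cdot k|\ge N^{-C}\qquad\text{for all short types.}
\end{equation}

The other divisors will be adjusted by the amplitudes. Write the resonant part of the cubic field $F_{\J_c}(z)$, for $z$ supported in $\J_c$, as $\ii z_j\sum_lA_{jl}|z_l|^2$.

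\begin{lemma}\label{twist}
Let $\nu<\nu_*$ and $\bn\in\Z^{\J_c}$ with $|\bn|\le\lambda_\nu^{3/2}$. Suppose that $\sum_{\br j>t_\nu}|\bn_j|\le Q$ and that $\bn_j\ne0$ for some $\br j\le t_\nu$. Then $|\sum_j\bn_jA_{jl}|\ge1/N$ for some $l\in\J_c$ with $\br l\le t_\nu$.
\end{lemma}

\begin{proof}
We have $u=\sum z_j\varphi_j$ and $F_j=-\frac{\ii\sigma}{2p_j}\mean(\varphi_j^\dagger|u|^2u)$, where
\[
\varphi_j=\sum_lT_{lj}e^{\ii m_lx/2},\qquad \varphi_j^\dagger=\sum_l(T^{-1})_{jl}\frac{p_j}{p_l}e^{-\ii m_lx/2}.
\]
By Lemma \ref{diag}, both $\varphi_j^\dagger\varphi_j$ and $|\varphi_j|^2$ equal $1+O(\epsilon/|p_j|)$ uniformly in $x$. Denote their means by $\varsigma_j$ and $\varsigma_j'$. Then
\[
A_{jl}=-\frac{\sigma(2-\delta_{jl})}{2p_j}\mean(\varphi_j^\dagger\varphi_j|\varphi_l|^2)
=-\frac{\sigma(2-\delta_{jl})}{2p_j}\Big(\varsigma_j\varsigma_l'+O\Big(\frac{\epsilon^2}{|p_jp_l|}\Big)\Big).
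\]
Let $n_0\ge1$ be the maximum of $|\bn_j|$ over $\br j\le t_\nu$, attained at $l_1$. Then $\sum|\bn_j||p_j|^{-2}\le Cn_0\log N\le Cn_0/\epsilon$. Therefore
\[
\sum_j\bn_jA_{jl}=-\frac{\sigma\varsigma_l'}2\Big[2\sum_j\frac{\varsigma_j\bn_j}{p_j}-\frac{\varsigma_l\bn_l}{p_l}+O\Big(\frac{\epsilon n_0}{|p_l|}\Big)\Big].
\]
Since $|\bn|=o(t_\nu)$, there is $l_2\in\J_c$ with $t_\nu/2\le\br{l_2}\le t_\nu$ and $\bn_{l_2}=0$. The brackets for $l_1$ and $l_2$ differ by at least $n_0/(2|p_{l_1}|)\ge N^{-1/2}/C$. So one of these two indices has the required property.
\end{proof}

In the rest of the paper $\|\cdot\|=\|\cdot\|_{\phi_*}$.

\begin{lemma}\label{nf}
There are actions $I^*$ with $|I_j^*-\am_j^2|\le\eta\am_j^2$, and a smooth map $\Phi$ defined on
\[
\mathcal U=\big\{z\in\mathbb C^{\J_c}:\ \big||z_j|^2-I_j^*\big|<\rho_*\am_j^2\ \text{ for all }j\big\},
\]
such that $\|\Phi(z)-z\|\le\eta^{5/2}$ and $\|d\Phi(z)-1\|\le\eta^{1/2}$. The field $X^*=(d\Phi)^{-1}X\circ\Phi$ satisfies $|\operatorname{Re}(\bar z_jX_j^*)|\le C\rho_*^{60}\am_j^2$ on $\mathcal U$.
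\end{lemma}

\begin{proof}
We construct data $\mathfrak d_\nu=(I^\nu,\rho_\nu,2^{-\nu}\eta,\phi_\nu,\varkappa_\nu)$, $0\le\nu\le\nu_*$, with $I^0_j=\am_j^2$. We transform $X$ into $\cN^\nu+P^\nu$, where $\cN^\nu$ is a normal form with frequencies $\Lambda^\nu$ and, for the data $\mathfrak d_\nu$,
\begin{equation}\label{ind}
\nn{P^\nu}\le\rho_\nu^{60},\qquad \nn{\cN^\nu-\ii Dz}\le(2-2^{-\nu})\eta,\qquad
|\partial_{J_l}\Lambda_j^\nu-\epsilon A_{jl}|\le(2-2^{-\nu})N^{-4}.
\end{equation}
The last bound is required for all $j$ and all $\br l\le t_*$, on the set $|J_i|\le\rho_\nu r_i^2/2$.

We shall use one observation twice. Suppose that the factor \eqref{gain} for $(\chi_\nu,\delta_\nu)$ is at least $e^{-C_1\lambda_\nu}$, where $\lambda_{-1}=\lambda_0$. Then $\sum|\ell_i'|\br i^{1/2}\le2C_1\lambda_*^{5/2}$ and $|q|\le C_1^2\lambda_*^5$. So the type is resonant or moderate.

\emph{The initial step.} For the data $(0,1,\sqrt\eta,0,4)$, the field $P=X-\ii Dz$ has norm at most $C\epsilon\eta$ and differs from $\epsilon F_{\J_c}(z)$ by $O(\eta^2)$. Apply Lemma \ref{step} with $\cN=\ii Dz$, the set of short types, and $K=2000$. By \eqref{short}, $\mu\le\eta^{9/10}$. Let $\cN^0$ be $\ii Dz$ plus the resonant part of $P_1$. This resonant part differs from $\ii\epsilon z_j\sum A_{jl}|z_l|^2$ by $O(\eta^{19/10})$. Cauchy's estimate bounds the last quantity in \eqref{ind} by $C\eta^{9/10}N^4\le N^{-4}$.

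Now pass to $\mathfrak d_0$ by Lemma \ref{alg}(ii),(v). A nonresonant monomial of $P_1$ is not short. If $|\ell'|>Q$, the change of radius gains $(2\sqrt\eta)^Q$. If it is not moderate, the change of weight gains $e^{-C_1\lambda_0}$. Since $\rho_0^{60}=\eta^{1200}$, we obtain \eqref{ind} for $\nu=0$.

\emph{The types to be removed at step $\nu$.} Write $\rho=\rho_\nu$, $\lambda=\lambda_\nu$ and $\Lambda=\Lambda^\nu$. Let $\cS$ consist of the nonresonant types whose factor \eqref{gain} for $(\chi_\nu,\delta_\nu)$ is at least $e^{-C_1\lambda}=\rho^{1000}$. They are moderate and satisfy
\begin{equation}\label{struct}
\sum_{\br i>t_\nu}|\ell_i'|\le2C_1,\qquad \sum_{\br i\le t_\nu}|\ell_i'|\br i^{1/2}\le2C_1\lambda^{5/4}.
\end{equation}
For every $s\in(0,1)$, the number of integer vectors with $\sum|\ell_i|\br i^{1/2}\le w$ is at most
\[
e^{sw}\prod_i\coth(s\br i^{1/2}/2)\le e^{sw+C/s^2}.
\]
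Take $s=w^{-1/3}$. It follows that at most $N^C\exp(C\lambda^{5/6})$ vectors $\ell'$ occur in $\cS$.

\emph{The choice of actions.} Choose $I^{\nu+1}_l$ independently and uniformly in $[I_l^\nu-\rho^2,I_l^\nu+\rho^2]$ for $\br l\le t_\nu$, and leave the other actions unchanged. By \eqref{room},
\begin{equation}\label{move}
|I_j^{\nu+1}-I_j^\nu|\le\eta\rho\,\am_j^2\qquad\text{for all }j .
\end{equation}
Consider a type in $\cS$ that is not short, so that $|\ell'|>2C_1+2$. By \eqref{struct}, both $\bn=\ell'$ and $\bn=\ell-\be_j$ satisfy the hypotheses of Lemma \ref{twist}. By that lemma and \eqref{ind}, the derivative of $\bn\cdot\Lambda$ in one of the random actions has modulus between $N^{-2}$ and $N$ on the whole cube. Hence the event $\dist(\bn\cdot\Lambda,\Z)<\delta$ has probability at most $CN^2\delta\rho^{-2}$. For all such types we require, at the actions $I^{\nu+1}$,
\[
\dist(\ell'\cdot\Lambda,\Z)\ge\rho^3,\qquad\text{and}\qquad
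|(\ell-\be_j)\cdot\Lambda|\ge\rho^9\ \text{ if }\br j\le N^3\rho^{-6}.
\]
For each $\ell'$, the second condition concerns at most $CN^4\rho^{-6}$ pairs $(j,l)$. The total probability of failure is at most $\rho N^C\exp(C\lambda^{5/6})<1$. Fix $I^{\nu+1}$ for which all conditions hold.

By Lemma \ref{far}, the bound $|(\ell-\be_j)\cdot\Lambda|\ge\rho^9$ then holds for the larger $j$ as well. It also holds for short types, by \eqref{short} and $|\Lambda_i-k_i|\le C\eta$. So it holds on all of $\cS$.

\emph{The transformation.} Replace $(I^\nu,\rho)$ by $(I^{\nu+1},\rho/2)$ and then by $(I^{\nu+1},\rho^{16})$. The nonconstant part of each divisor now has norm at most $N\rho^{15}$. By a Neumann series, Lemma \ref{step} applies with $\delta=\rho^9/2$, $\mathfrak e=\rho^{60}$ and $\mu=4\rho^{10}$. Take $K=100$, add the resonant part of $P_1$ to $\cN^\nu$, and pass to $(\phi_{\nu+1},\varkappa_{\nu+1})$. The nonresonant part of $P_1$ gains the factor $\rho^{1000}$. Therefore $\nn{P^{\nu+1}}\le C\rho^{1060}\le\rho_{\nu+1}^{60}$.

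Before the change of weight, the increment of the normal form has norm at most $2\rho^{60}$, and $r_l\ge e^{-3\lambda}$ for $\br l\le t_*$ by \eqref{phib}. By Cauchy's estimate, the derivatives in \eqref{ind} change by at most $C\rho^{44}e^{6\lambda}\le\rho^{43}$. This proves \eqref{ind} for $\nu+1$.

\emph{The composition.} Let $\mathcal U_\nu$ be defined like $\mathcal U$, with $(I^\nu,\rho_\nu)$ in place of $(I^*,\rho_*)$. By Lemma \ref{alg}(ii),(v), the generators of step $\nu$ have norm at most $C\rho_\nu^{10}\rho_{\nu+1}$ for the data $(I^{\nu+1},\rho_{\nu+1},4\eta^2,\phi_*,0)$. By Lemma \ref{alg}(iii), their flows, started in $\mathcal U_{\nu+1}$, move $z_j$ by at most $C\rho_\nu^{10}\rho_{\nu+1}\am_j$ and have differentials $1+O(\rho_\nu^{10})$. By \eqref{move}, step $\nu$ thus maps $\mathcal U_{\nu+1}$ into $\mathcal U_\nu$. Likewise, the generators of the initial step have norm $O(\eta^{9/10})$ for the data $(0,1,4\eta^2,\phi_*,0)$. The composition $\Phi$ of all these maps has the stated bounds. The estimate for $X^*$ follows from \eqref{ind} at $\nu=\nu_*$.
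\end{proof}

\section{Construction of the tails and matching with the core}\label{s5}

Write $z=z_c+z_\perp$, where $z_c$ is supported in $\J_c$ and $z_\perp$ in $\J_0\cup\J_h$. The group $e^{\ii Dy}$ is isometric on the first subspace. On the second it has an exponential dichotomy with rate $4\beta\epsilon$ and a uniform constant.

Consider the parameters $(\varrho,\theta)\in\R^{\J_c}\times\R^{\J_c}$ with $|\varrho_j-\sqrt{I_j^*}/\am_j|\le\rho_*/8$, equipped with the supremum metric. Put
\[
\xi=\Phi\big((\am_j\varrho_je^{\ii\theta_j})_{j}\big).
\]
We write $O_L(\delta)$ for a quantity whose size and whose Lipschitz constant in these parameters are both at most $C\delta$.

\begin{lemma}\label{tail}
System \eqref{sys} has a solution $U$ on $[0,L]$, $L=1/\rho_*$, with $U_c(0)=\xi$ and
\[
\|U(y)\|\le3\eta^2,\qquad U(y)=e^{\ii Dy}\xi+O_L(\eta^6e^{\beta\epsilon y}).
\]
\end{lemma}

\begin{proof}
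Compose $F$ with the radial retraction onto the ball $\|z\|\le4\eta^2$. The resulting map $\tilde F$ is bounded by $C\eta^6$ and has Lipschitz constant $C\eta^4$. Let $\Gamma$ be the Green function of the dichotomy. The equation
\[
U(y)=e^{\ii Dy}\xi+\epsilon\int_0^ye^{\ii D(y-y')}\tilde F_c(U)\,dy'+\epsilon\int_\R\Gamma(y-y')\tilde F_\perp(U)\,dy'
\]
is a contraction with constant $C\eta^4$ for the norm $\sup e^{-\beta\epsilon|y|}\|U(y)\|$. Its solution satisfies the second estimate and $\|U_\perp\|\le C\eta^6$. It remains to prove the first estimate, which makes the cut-off inactive.

Write $U_c=\Phi(\tilde z)$ on the maximal interval $[0,y_1)$ on which this lift, started at $(\am_j\varrho_je^{\ii\theta_j})$, stays in $\mathcal U$. Let $0\le y_0<y_1$. Then $\|U_c(y_0)\|\le2\eta^2$, and the integral equation gives $\|U(y)\|\le3\eta^2$ for $|y-y_0|\le1/\eta$. By Lemma \ref{alg}(v), the bounds for $h$ and $\Delta$ hold also for the weight $\phi_*$. So on this interval $\zeta=U_\perp-h(U_c)$ is bounded and satisfies
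\[
\zeta'=\ii D\zeta+O(\epsilon\eta^4\|\zeta\|)+O(e^{-1/(C\eta)}).
\]
The dichotomy, used with the weight $e^{-\beta\epsilon|y-y_0|}$, gives
\[
\|\zeta(y_0)\|\le C\epsilon^{-1}e^{-1/(C\eta)}+Ce^{-\beta\epsilon/\eta}\le\rho_*^4,
\]
because $\lambda_*\le\eta^{-1/10}$. Thus $\tilde z'=X^*(\tilde z)+O(\rho_*^4)$ on $[0,y_1)$. By Lemma \ref{nf}, $\big|(|\tilde z_j|^2)'\big|\le\rho_*^3\am_j^2$. Initially $\big||\tilde z_j|^2-I_j^*\big|\le\rho_*\am_j^2/3$, and therefore $y_1>L$.
\end{proof}

The next lemma says that, to leading order, the core only shifts the phase of each tail mode. Put
\[
\vartheta_j=\frac\sigma{p_j}\int_0^\infty(|a|^2+|b|^2)\,dY,\quad j\in\J_c,\qquad
\|V\|_{(\beta')}=\sup_{y\ge0}e^{\beta'\epsilon y}\|V(y)\|.
\]

\begin{lemma}\label{lin}
Let $\beta'\in\{\beta,2\beta\}$. For all $\xi=\xi_c$, $\zeta=\zeta_\perp$ and $f$ with $\|f\|_{(\beta')}<\infty$, the real-linear problem
\[
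V'=\ii DV+\epsilon\,dF(z^0)(V+e^{\ii Dy}\xi)+\epsilon f,\qquad V_\perp(0)+\zeta\in\operatorname{Fix}\cR,
\]
has a unique solution with $\|V\|_{(\beta')}<\infty$. It satisfies
\begin{align*}
\|V\|_{(\beta')}&\le C\big(\|\xi\|+\|\zeta\|+\|f\|_{(\beta')}\big),\\
\|\xi+V_c(0)-(e^{\ii\vartheta_j}\xi_j)_j\|&\le C\big(\epsilon\|\xi\|+\|\zeta\|+\|f\|_{(\beta')}\big).
\end{align*}
\end{lemma}

\begin{proof}
In this proof $k_j^0$ and $p_j$ are evaluated at $\omega=n^2/4$, which changes $\vartheta_j$ by $O(\epsilon)$. By \eqref{core}, $dF(z^0)=dF^0(\mathbf a(\epsilon y))+O(\epsilon e^{-4\beta\epsilon y})$. Write
\[
(dF^0(\mathbf a)Z)_j=\sum_l(B_{jl}Z_l+B'_{jl}\bar Z_l).
\]
The entries $B_{jl}$ vanish unless $m_j-m_l\in\{0,\pm2n\}$, and the entries $B'_{jl}$ vanish unless $m_j+m_l\in\{0,\pm2n\}$. Also $B_{jj}=-\ii\sigma(|a|^2+|b|^2)/p_j$. We keep the entries with $j,l\in\J_0$ and the entries $B_{jj}$, and remove all others.

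The divisors needed for this are $k_j^0-k_l^0$ for $B$ and $k_j^0+\bar k_l^0$ for $B'$. The former are nonzero by \eqref{res}, and their moduli accumulate only at $n$ and $\infty$. The latter tend to infinity with $\br j$, and we check that they do not vanish. If exactly one of $p_j,p_l$ is imaginary, the imaginary part is nonzero. If both are imaginary, the real part is $c$ or $c\pm n$. If both are real, put $\hat p_j=k_j^0+m_j/2$, so that $\hat p_j^2=n^2/4+ck_j^0$. Then $k_j^0+k_l^0=0$ gives $\hat p_j^2+\hat p_l^2=n^2/2$ and $\hat p_j+\hat p_l\in\{0,\pm n\}$. This forces $|\hat p_j|=|\hat p_l|=n/2$, that is, $j,l\in\J_0$. So all the divisors are bounded away from zero.

Let $\mathcal T$ be the operator with entries $\ii B_{jl}/(k_j^0-k_l^0)$ and $\ii B'_{jl}/(k_j^0+\bar k_l^0)$ in the removed positions. It and its $Y$-derivative are $O(e^{-4\beta\epsilon y})$. The substitution $V+e^{\ii Dy}\xi=(1+\epsilon\mathcal T)Z$ leaves only the kept entries, up to terms $O(\epsilon^2e^{-4\beta\epsilon y})Z$.

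Omit these terms, the $O(\epsilon^2)$ part of the slow block of $D$, and the $O(\epsilon)$ change in the boundary condition. The problem then decouples.
\begin{itemize}
\item The scalar equations on $\J_c$ are integrated from $+\infty$. For $f=0$ they give $Z_j(0)=e^{\ii\vartheta_j}\xi_j$.
\item On $\J_h$ the unstable components are integrated from $+\infty$. The boundary condition then fixes the initial values of the stable ones, since $\cR$ exchanges the two.
\item On $\J_0$ we have the linearization of \eqref{cme} at $\mathbf a$. It has an exponential dichotomy on $Y\ge0$ with rate $4\beta$. By \eqref{trans}, the boundary condition determines the stable part of the solution.
\end{itemize}
Each integration costs at most $C/\epsilon$, so the decoupled problem satisfies the stated bounds. The omitted terms form an $O(\epsilon)$ perturbation for the unknown $Z-e^{\ii Dy}\xi$, with an additional forcing of size $O(\epsilon\|\xi\|)$. A Neumann series completes the proof.
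\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend the solution $U$ of Lemma \ref{tail} by zero to $y>L$. The function $z=z^0+U+V$ solves \eqref{sys} on $[0,L]$, with $z_\perp(0)\in\operatorname{Fix}\cR$, if $V$ solves the problem of Lemma \ref{lin} with $\zeta=U_\perp(0)$ and
\[
f=dF(z^0)(U-e^{\ii Dy}\xi)+\epsilon^{-1}\Delta^0+\mathcal Q,
\]
\[
\mathcal Q=F(z^0+U+V)-F(z^0)-F(U)-dF(z^0)(U+V).
\]
Every trilinear term of $\mathcal Q$ has at least two factors among $U,V$, and at least one among the decaying functions $z^0,V$. On a ball $\|V\|_{(2\beta)}\le C\eta^2$ we therefore have $\|f\|_{(2\beta)}\le C\eta^3/\epsilon$, and $f$ has Lipschitz constant $C\eta^2$ in $V$. The contraction principle gives a solution $V$ in such a ball.

To compare two values of the parameters, we use Lemma \ref{lin} with $\beta'=\beta$. This absorbs the factor $e^{\beta\epsilon y}$ in Lemma \ref{tail}. Together with the bounds for $\Phi$, it gives
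\[
z_j(0)-z_j^0(0)=\am_j\big(\varrho_je^{\ii(\theta_j+\vartheta_j)}+\mathcal E_j(\varrho,\theta)\big),\qquad \mathcal E_j=O_L(\epsilon),
\]
uniformly in $j\in\J_c$. The numbers $z_j^0(0)$ are real. Hence $z(0)\in\operatorname{Fix}\cR$ if
\[
\theta_j=-\vartheta_j-\arcsin\big(\operatorname{Im}\mathcal E_j(\varrho,\theta)/\varrho_j\big),\qquad j\in\J_c .
\]
This is a contraction in $\theta$. Its solution $\theta(\varrho)$ is Lipschitz, and for this choice
\begin{equation}\label{inj}
z_j(0)-z_j^0(0)=\am_j\big(\varrho_j+O_L(\epsilon)\big).
\end{equation}
Setting $z(-y)=\cR z(y)$, we obtain a solution on $[-L,L]$ with $\|z-z^0\|\le C\eta^2$.

It remains to let $M\to\infty$. Write $\varrho_j=\sqrt{I_j^*}/\am_j+s_j$, where $s$ ranges over the infinite-dimensional cube $[-\rho_*/8,\rho_*/8]^{\J_c}$. The weight $\phi_*$, the length $L$ and all bounds are independent of $M$. Each component of $z$ and of $z^0$ is bounded and Lipschitz in $y$, uniformly in $M$. Take locally uniform limits of the components along one free ultrafilter on the values of $M$. The weighted bounds make the series for $F$ converge uniformly, so the limit $z$ solves the full system \eqref{sys}. The estimates \eqref{core} and \eqref{inj} and the Lipschitz dependence on $s$ pass to the limit. By \eqref{inj}, different $s$ give different solutions.

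Finally, let $\psi$ and $\psi_\epsilon$ be the functions corresponding to $Tz$ and $Tz^0$. Since $\phi_*\ge\chi_{-1}$, the Fourier coefficients of $\psi$ decay faster than any power. By the equation, the same is true for their $y$-derivatives, so $\psi$ is smooth. Estimate \eqref{profile} follows from \eqref{core}. Moreover $|\psi-\psi_\epsilon|\le C\epsilon^{1/2}\eta^2\le e^{-\gamma_1/\epsilon}$ for $|y|\le L$, and $L=e^{20\lambda_*}\ge\exp(e^{\gamma_2/\epsilon})$. This is \eqref{bound}.
\end{proof}

\section{Discussion}\label{disc}

The proof uses no conserved quantity, so the sign of the Hamiltonian plays no role. The tails stay small because all their actions are almost conserved. A solution on the whole line would follow from the matching argument of Section \ref{s5} if the almost invariant torus could be replaced by an exactly invariant one with comparable amplitudes.

Our iteration stops when $N$ reaches a small power of $1/\eta$, and this is the source of the double exponential in \eqref{bound}. The restriction enters in three places. First, the center manifold of Lemma \ref{man} is invariant only up to $e^{-1/(C\eta)}$. Second, the short divisors are controlled by the linear estimate \eqref{short}, which has to exceed the nonlinear shift of the wave numbers. Third, the corrections to the matrix $A$ in \eqref{ind} are bounded entry by entry, which suffices only for a limited number of modes. The third difficulty was overcome in \cite{BP} for the Schr\"odinger equation on a circle with rapidly decreasing amplitudes. Here the second and third seem to require precise asymptotics of the nonlinear wave numbers for large $j$, which we have not proved.

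\end{document}
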